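\documentclass[twocolumn,amsmath,amssymb,aps,prl,floatfix]{revtex4-1}
\usepackage{bm}
\newcommand{\um}{\ensuremath{\mu}m}

\begin{document}

\title{Wall Fields in Gas Cells Constrain Axion Forces Below One Micron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a short-range spin-mass force from the walls of a gas cell acts on slowly diffusing spins through a single number, which depends neither on the mean free path nor on the roughness of the wall. Published $^3$He relaxation data, so far interpreted only above 1~\um, therefore exclude $|g_sg_p|\lambda^2>5.3\times10^{-28}$~m$^2$ at 95\% confidence level (C.L.) for neutron spins and ranges down to $\lambda=25$~nm. At $\lambda=464$~nm this gives $|g_sg_p|<2.5\times10^{-15}$, a factor of 100 below the best previous direct limit. We also find that the wall field gives stored atoms an apparent electric dipole moment. The $^{199}$Hg dipole moment search then yields the independent limits $5.5\times10^{-15}$ at 464~nm and $3.1\times10^{-18}$ at 20~\um. The latter is two orders of magnitude below the limit from gravity resonance spectroscopy, but does not surpass the helium limit at that range.
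\end{abstract}
\maketitle

Nuclear spins in a gas can keep their orientation for minutes or even weeks. During this time every atom returns again and again to within a nanometer of the container. The container is thus a source mass at essentially zero distance, and a precision experiment on such a gas also tests short-range forces.

One such force is mediated by the axion, or by a similar dark matter candidate, with a scalar coupling $g_s$ to nucleons and a pseudoscalar coupling $g_p$ to neutrons. With $g\equiv g_sg_p$, the potential is~\cite{Moody}
\begin{equation}
U=\frac{g\hbar^2}{8\pi m_n}\,\bm\sigma\cdot\hat{\bm r}
\left(\frac1{\lambda r}+\frac1{r^2}\right)e^{-r/\lambda},
\label{eq:U}
\end{equation}
where $\bm r$ points from the nucleon to the neutron spin. Jenke \textit{et al.}~\cite{Jenke} used gravity resonance spectroscopy (GRS) to search the axion window, $0.2~\mu{\rm m}<\lambda<2$~cm. At 20~\um{} they excluded attractive (repulsive) couplings above $3.7\times10^{-16}$ ($5.3\times10^{-16}$).

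Stronger direct limits now exist. Stored neutrons give $|g|\lambda^2<8.3\times10^{-28}$~m$^2$~\cite{Ayres}, and comagnetometers lead above 0.1~mm~\cite{Comag}. Between 1 and 100~\um{} the best limit comes from the wall-induced relaxation of $^3$He~\cite{Early,Petukhov}, for which Guigue \textit{et al.} obtained $|g|\lambda^2\le2.6\times10^{-28}$~m$^2$~\cite{Guigue}. Their calculation assumes a flat wall and a field that varies slowly over a mean free path. Below 1~\um{} the published limits are weaker by orders of magnitude. Neutron diffraction reaches about $10^{-12}$~\cite{Diffraction}, and neutron whispering gallery states recently gave $g=(-0.9\pm1.0)\times10^{-13}$ at $\lambda=464$~nm~\cite{Pioquinto}.

The HfF$^+$ bound of Ref.~\cite{Baruch} also covers short ranges, but it concerns the $^{19}$F spin, which is carried by a proton. Far smaller values of $|g|$ follow if stellar cooling is combined with fifth-force searches~\cite{Raffelt}. Like Ref.~\cite{Jenke}, we consider only direct limits on the neutron coupling.

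In this work, we carry the sensitivity of gas cells into the sub-micron range. Petukhov \textit{et al.}~\cite{Petukhov} already pointed out that their helium limit survives for $\lambda$ below the mean free path. We derive this property together with a sum rule for rough and coated walls. We then obtain a second observable, which is linear in $g$. All data are taken from the literature.

Consider an atom of nuclear spin $1/2$ in which the neutrons carry the spin fraction $s$. Summing Eq.~(\ref{eq:U}) over a wall with nucleon density $N(\bm r')$ gives the Hamiltonian $\frac\hbar2\bm\sigma\cdot\bm a$, where
\begin{equation}
\bm a=-\frac{sg\hbar}{m_n}\nabla\Phi,\qquad
\Phi(\bm r)=\int N(\bm r')\,Y(\bm r-\bm r')\,d^3r'
\end{equation}
and $Y(\bm u)=e^{-u/\lambda}/4\pi u$. At a distance $z$ from a flat uniform wall with normal $\bm\nu$ pointing into the gas, $\bm a=(X/\lambda)e^{-z/\lambda}\bm\nu$ with
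\begin{equation}
X=\frac{sg\hbar N\lambda^2}{2m_n}.
\label{eq:X}
\end{equation}

The same $X$ describes a rough wall. Let the gas fill a region $G$ in a solid of uniform density. Let the relief of the wall lie within a layer of thickness $h$ about a smooth surface of area $A$, with normal $\bm\nu$. Since $\int Y d^3u=\lambda^2$ is a constant, the solid may be replaced by a negative density in $G$:
\begin{equation}
\bm a(\bm r)=\frac{2X}{\lambda^2}\int_G\nabla Y(\bm r-\bm r')\,d^3r'.
\end{equation}
We multiply by a smooth function $f$ and integrate over $G$. The kernel is odd under $\bm r\leftrightarrow\bm r'$, so, as in the derivation of the pressure tensor of a fluid~\cite{Irving},
\begin{equation}
\int_G f\bm a=\frac{X}{\lambda^2}\int_G\!\int_G
[f(\bm r)-f(\bm r')]\,\nabla Y(\bm r-\bm r').
\label{eq:anti}
\end{equation}
If $\bm r'$ ran over all space, the inner integral would be $-\nabla(Y*f)=-\lambda^2\nabla f+O(\lambda^4\nabla^3f)$.

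The pairs added by this extension have $\bm r\in G$ and $\bm r-\bm u\notin G$. For given $\bm u$, such points $\bm r$ fill a volume of at most $A(h+u)$, and the square bracket is at most $u\max|\nabla f|$. Moreover, $\int u|\nabla Y|d^3u=3\lambda^2$ and $\int u^2|\nabla Y|d^3u=8\lambda^3$. The extension therefore changes Eq.~(\ref{eq:anti}) by at most $|X|A(3h+8\lambda)\max|\nabla f|$. Replacing $G$ by the interior of the smooth surface costs at most $|X|Ah\max|\nabla f|$, and Gauss's theorem gives the sum rule
\begin{align}
\int_G f\bm a\,d^3r&=X\oint f\bm\nu\,dA+\bm\epsilon,\label{eq:sum}\\
|\bm\epsilon|&\le|X|A(4h+8\lambda)\max|\nabla f|,\nonumber
\end{align}
apart from terms of relative order $\lambda^2\nabla^2f/f$. The error compares $h$ with the scale on which $f$ varies. It does not compare $h$ with $\lambda$, so the relief may be much deeper than the range of the force.

A coating is included by writing the density as its smallest value $N_{\min}$ plus a nonnegative excess. Equation~(\ref{eq:sum}) applies to the first part. By Gauss's theorem, the excess contributes $(sg\hbar/m_n)\oint f\Phi_{\rm ex}\bm\nu'dA'$, where $\Phi_{\rm ex}\ge0$ and the primes refer to the true surface. For a relief without overhangs or a preferred lateral direction, this points along $\bm\nu$ and has the sign of $X$. Equation~(\ref{eq:X}) with $N=N_{\min}$ is thus a lower bound on $|X|$ for any coating thickness.

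We now turn to the spins. They obey $\dot{\bm S}=(\Omega_0\hat{\bm z}+\bm b)\times\bm S$, where $\Omega_0=-\gamma B_0$ and $\bm b(t)$ is the perturbation along the path of the atom. Second-order theory~\cite{Redfield} gives the longitudinal relaxation rate and the shift of $\Omega_0$ as
\begin{gather}
\Gamma_1={\rm Re}\,J,\qquad \Delta\Omega=-\tfrac12\,{\rm Im}\,J,\nonumber\\
J=\int_0^\infty\langle b_+(\tau)b_-(0)\rangle\,e^{-i\Omega_0\tau}d\tau,
\label{eq:J}
\end{gather}
with $b_\pm=b_x\pm ib_y$. We write $\omega=|\Omega_0|$ and $\delta=\sqrt{D/\omega}$, where $D$ is the diffusion constant.

Let $w$ be the largest of $\lambda$, $h$ and the mean free path $\ell$, and let $\tau_w=w^2/D$. In thermal equilibrium a uniform Maxwell distribution is stationary right up to the wall, whatever the scattering law. Departures from it within the layer $w$ are driven only by gradients outside. For $\tau\gg\tau_w$, the probability density $P(\bm r,\tau|\bm r_0)$ of an atom therefore solves the diffusion equation with a reflecting boundary, up to relative corrections of order $w/\sqrt{D\tau}$. This is the standard diffusion limit of kinetic theory~\cite{Kinetic}. It concerns only the motion of the atoms and requires no relation between $\lambda$ and $\ell$.

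Since $P$ is smooth in both positions, we may apply Eq.~(\ref{eq:sum}) twice. For a cell of volume $V$, whose true wall area is of the order of $A$,
\begin{align}
C(\tau)&\equiv\langle\bm a_\perp(0)\cdot\bm a_\perp(\tau)\rangle\nonumber\\
&=\frac{X^2}{V}\oint\!\oint\bm\nu_\perp\!\cdot\bm\nu_{0\perp}\,P\,dA\,dA_0
\Big[1+O\Big(\frac{w}{\sqrt{D\tau}}\Big)\Big].
\label{eq:C}
\end{align}
While $\sqrt{D\tau}$ is small compared with the cell, the reflecting Gaussian gives $\oint P\,dA=(\pi D\tau)^{-1/2}$. With $A_\perp=\oint\nu_\perp^2dA$, the cosine transform is
\begin{equation}
\Gamma_1=\frac{A_\perp}{V}\,\frac{X^2}{\sqrt{2D\omega}}+\Gamma_c.
\label{eq:G1}
\end{equation}

The remainder $\Gamma_c$ contains the microscopic details and has two parts. Times $\tau\lesssim\tau_w$ contribute a constant, because $\cos\omega\tau=1$ there to order $(w/\delta)^4$. At later times, the correction in Eq.~(\ref{eq:C}) is of order $A_\perp X^2w/(VD\tau)$. Its transform varies at most logarithmically with $\omega$, and the coefficient is smaller than the first term of Eq.~(\ref{eq:G1}) by a factor of order $w/\delta$. For $w\ll\delta$, the part of $\Gamma_1$ that depends on $B_0$ thus depends on $g$ and $\lambda$ only through $X$. The same holds for curvature corrections, which are contained in Eq.~(\ref{eq:C}), and for any interference with a smooth magnetic gradient, to which Eq.~(\ref{eq:sum}) applies directly.

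A flat specular wall provides a check that does not use the diffusion limit. Unfolding the trajectories at the wall gives, for any collision dynamics in the gas,
\begin{equation}
C(\tau)=\frac{A_\perp X^2}{\pi V}\int_{-\infty}^{\infty}
\frac{\langle e^{ik\Delta z(\tau)}\rangle}{(1+k^2\lambda^2)^2}\,dk,
\label{eq:exact}
\end{equation}
where $\Delta z$ is the displacement in an unbounded gas. At late times the average is $e^{-Dk^2\tau}$, and Eq.~(\ref{eq:G1}) follows. In free flight it is $e^{-k^2v_T^2\tau^2/2}$, with $v_T^2=k_BT/M$ for atoms of mass $M$. The interval $\lambda\ll v_T\tau\ll\ell$ then yields
\begin{equation}
\Gamma_c\simeq\sqrt{\frac2\pi}\,\frac{A_\perp X^2}{Vv_T}\ln\frac\ell\lambda,
\label{eq:Gc}
\end{equation}
which is positive and independent of $B_0$.

An electric field $E\hat{\bm z}$ produces a further effect. The moving atom sees the magnetic field $-\bm v\times\bm E/c^2$, so that $b_\pm=a_\pm\mp i\kappa v_\pm$ with $\kappa=\gamma E/c^2$. Time reversal gives $\langle a_+(\tau)v_-(0)\rangle=-\langle a_+(0)v_-(\tau)\rangle$. The terms of Eq.~(\ref{eq:J}) linear in $E$ are therefore
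\begin{equation}
\Delta\Omega=\kappa\int_0^\infty
\langle\bm a_\perp(0)\cdot\bm v_\perp(\tau)\rangle\cos\omega\tau\,d\tau.
\label{eq:shift}
\end{equation}
For a magnetic gradient in place of $\bm a$, this is the known geometric-phase shift~\cite{Geometric}, which has been measured with $^{199}$Hg~\cite{FalseEDM}. We have not found it applied to the wall field. It is odd in $E$ and even in $B_0$, exactly like the term $-2dE/\hbar$ of an electric dipole moment (EDM) $d$.

We evaluate it for a cylinder of radius $R$ with its axis along $\hat{\bm z}$. Let $\bar{\bm\rho}(\tau)$ be the mean transverse position of an atom that starts at $\bm\rho$, and define $\bm\xi=\int_0^\infty e^{-i\omega\tau}\partial_\tau\bar{\bm\rho}\,d\tau$. The function $\bar{\bm\rho}$ obeys the diffusion equation with a reflecting boundary. Hence $\nabla^2\bm\xi=q^2\bm\xi$ with $q^2=i\omega/D$, and $\partial_\rho\bm\xi=-\hat{\bm\rho}$ at $\rho=R$. The solution is
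\begin{equation}
\bm\xi=-\hat{\bm\rho}\,\frac{I_1(q\rho)}{q\,I_1'(qR)},
\end{equation}
with the modified Bessel function $I_1$. Equation~(\ref{eq:shift}) equals $(\kappa/V)\,{\rm Re}\int_G\bm a\cdot\bm\xi$, to which we apply the sum rule. Only the side wall contributes, and its area is $2V/R$. We obtain the apparent EDM
\begin{equation}
d=-\frac{\hbar\gamma}{c^2}\,XF,\qquad
F={\rm Re}\,\frac{I_1(qR)}{qR\,I_1'(qR)}.
\label{eq:d}
\end{equation}
For $\delta\gg R$, $F\to1$. For $\delta\ll R$, $\bm\xi$ decays as $e^{-qz}$ away from the wall. Averaging it over the profile $e^{-z/\lambda}/\lambda$ adds a factor $1/(1+q\lambda)$, and
\begin{equation}
F=\frac{\delta}{\sqrt2\,R}\left(1+\frac{\sqrt2\,\lambda}{\delta}+\frac{\lambda^2}{\delta^2}\right)^{-1}.
\label{eq:F}
\end{equation}

The approximations are well controlled in the two experiments that we use. The helium runs~\cite{Guigue} cover pressures from 0.3 to 4~bar and fields from 3 to 90~$\mu$T, with $D=1.84$~cm$^2$/s at 1~bar. Thus $\delta$ lies between 50~\um{} and 1~mm, and $w/\delta\le2\%$ for $\lambda,h\le1$~\um. Features of the glass coarser than this affect all ranges $\lambda\le1$~\um{} alike. Equation~(\ref{eq:Gc}) is below 2\% of the leading rate. For mercury, $\delta=0.7$~mm and $\ell<1$~\um.

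In both cases the expansion parameter of Eq.~(\ref{eq:J}), $|X|/\sqrt{D\omega}$, is below $10^{-3}$ at the limits found here. A distance of closest approach of 0.3~nm lowers $|X|$ by about 1\% at $\lambda=25$~nm, the shortest range that we consider. Adsorption on the wall raises it. The nucleons of the gas change it by less than $10^{-3}$.

First, we address the helium data. Guigue \textit{et al.} fit $\Gamma_1(B_0)$ with a free constant for each run. Their signal function, Eq.~(21) of Ref.~\cite{Guigue}, can be expanded at $\lambda=1$~\um{} as
\begin{equation}
\frac{A_\perp X^2}{V}\left(\frac1{\sqrt{2D\omega}}-\frac{3\lambda}{2D}\right),
\end{equation}
with relative corrections below $10^{-3}$. This differs from Eq.~(\ref{eq:G1}) by a constant, which the fit absorbs. Their result at 1~\um{} is therefore a limit on $X$ that holds at all shorter ranges, and no new fit is needed. They used $s=1$ and $N=1.6\times10^{30}$~m$^{-3}$, so that
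\begin{equation}
|X_{\rm He}|<1.31\times10^{-5}~{\rm m/s}\quad(95\%~{\rm C.L.}).
\end{equation}

To convert back to $g$, we take $s=0.86$~\cite{Friar}. Bare glass then gives $|g|\lambda^2<3.0\times10^{-28}$~m$^2$. Most runs used a rubidium or cesium coating, whose thickness matters at short range. We allow for any thickness by using the density of rubidium, $N_{\min}=0.92\times10^{30}$~m$^{-3}$. Our main result is
\begin{equation}
|g_sg_p|\,\lambda^2<5.3\times10^{-28}~{\rm m}^2\quad(95\%~{\rm C.L.})
\label{eq:main}
\end{equation}
for $25~{\rm nm}\le\lambda\le1$~\um, see Table~\ref{tab}.

At 464~nm this excludes $|g|>2.5\times10^{-15}$. For Gaussian errors, the whispering gallery measurement~\cite{Pioquinto} corresponds to $2.5\times10^{-13}$ at the same confidence level, so the gain is a factor of 100. Our limit stays below that value down to 46~nm, and below the diffraction limit over the whole interval. At the lower edge of the axion window, $\lambda=0.2$~\um, it is $1.3\times10^{-14}$.

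\begin{table}[t]
\caption{Upper limits on $|g_sg_p|$ (95\% C.L.) for any thickness of the wall coating. Values for uncoated walls are given for comparison. The mercury limits assume no cancellation with other contributions to the EDM.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{rccccc}
 & & \multicolumn{2}{c}{$^3$He} & \multicolumn{2}{c}{$^{199}$Hg}\\
$\lambda$ & unit & limit & uncoated & limit & uncoated\\ \hline
50 nm & $10^{-13}$ & 2.1 & 1.2 & 4.8 & 1.7\\
100 nm & $10^{-14}$ & 5.3 & 3.0 & 12 & 4.3\\
200 nm & $10^{-14}$ & 1.3 & 0.76 & 3.0 & 1.1\\
464 nm & $10^{-15}$ & 2.5 & 1.4 & 5.5 & 2.0\\
20 \um & $10^{-18}$ & \multicolumn{2}{c}{see Ref.~\cite{Guigue}} & 3.1 & 1.1\\
\end{tabular}
\end{ruledtabular}
\end{table}

Second, we use the mercury EDM. Graner \textit{et al.}~\cite{Graner} found
$d=(2.20\pm2.75_{\rm stat}\pm1.48_{\rm syst})\times10^{-30}\,e$\,cm, or $|d|<7.4\times10^{-30}\,e$\,cm at 95\% C.L. Their fused silica cells have $R=12.5$~mm and contain 0.56~atm of CO, and $\omega=2\pi\times8.33$~Hz. For the diffusion of mercury in CO we adopt the room-temperature value in N$_2$, 0.14~cm$^2$/s at 1~atm~\cite{Massman}, since the two molecules have the same mass and nearly the same size. Then $D=0.25$~cm$^2$/s and $F=0.039$. An error of 15\% in $D$ would change the limits by 8\%.

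With $\gamma=4.77\times10^7$~s$^{-1}$T$^{-1}$, Eq.~(\ref{eq:d}) becomes $d=-1.37\times10^{-24}\,e\,{\rm cm}\times X/({\rm m/s})$. Thus
\begin{equation}
X_{\rm Hg}=(-1.6\pm2.3)\times10^{-6}~{\rm m/s},
\end{equation}
and $|X_{\rm Hg}|<5.4\times10^{-6}$~m/s. This bound on the wall field is 2.4 times smaller than that for helium, and it resolves the sign. The smaller spin fraction of mercury, $s=-0.30$ in a semiempirical nuclear model~\cite{Spin}, offsets the advantage. For silica, $N=1.33\times10^{30}$~m$^{-3}$ and
\begin{equation}
g_sg_p\lambda^2=(1.3\pm1.8)\times10^{-28}~{\rm m}^2.
\end{equation}
The cells are coated with wax~\cite{Swallows}. Replacing silica by wax of density 0.8~g/cm$^3$ covers any thickness and gives $|g|\lambda^2<1.2\times10^{-27}$~m$^2$. At 464~nm this is more than 40 times below the whispering gallery limit. At 20~\um, where Eq.~(\ref{eq:F}) lowers $F$ by 4\%, it gives $|g|<3.1\times10^{-18}$. This is over 100 times below the GRS limits, but above the value $6.5\times10^{-19}$ of Ref.~\cite{Guigue}.

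As usual for an EDM, the mercury limits assume that no other contribution cancels the signal. The same boson can contribute through exchange within the atom~\cite{Atomic}, through the orientation of the CO molecules, or through a field-induced change of the adsorption on the electrodes. We have not calculated these terms, and the last of them need not be small. They grow more slowly than $\lambda^2$ and could cancel Eq.~(\ref{eq:d}) near an isolated value of $\lambda$. Equation~(\ref{eq:main}) is free of this assumption.

In summary, existing gas cell data improve the direct limit on the neutron spin-mass coupling below one micron by two orders of magnitude at the published benchmark range, and two unrelated experiments support the exclusion. We do not improve on the best limit at 20~\um, nor on the chameleon bound of Ref.~\cite{Jenke}, which other experiments have superseded~\cite{Chameleon}. Since $F\propto(pB_0)^{-1/2}$ at buffer gas pressure $p$, a mercury run at lower pressure and field could go beyond the helium limit at 20~\um{} as well. The same scaling would separate a wall force from an intrinsic EDM.

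\end{document}
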